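\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{cite,amsmath,amsfonts,amsthm,enumerate}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gf}{g_{\mathrm{firm}}}
\newcommand{\Gf}{G_{\mathrm{firm}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Proof of Exact Recovery\\ for Nonconvex Shrinkage Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woodworth and Chartrand showed that the penalties induced by $p$-shrinkage and firm thresholding, with suitable parameters, recover the sparsest solution of an underdetermined linear system. We prove their exact recovery theorem with one midpoint inequality and a count of nonzero entries. The proof uses no nullspace property, no polyhedral theory, and no case distinction. It needs weaker hypotheses than the original, and also shows that the minimum is attained. Recovery for both families of penalties follows in a few lines. Separately, we prove their convergence theorem for iterative $p$-shrinkage, by showing that the stationary points of the objective are isolated.
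\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{parse} signals can be reconstructed from few linear measurements by minimizing the $\ell^1$ norm \cite{CRT,Donoho}, and often from fewer still by minimizing a nonconvex penalty \cite{C07,C09}. Woodworth and Chartrand \cite{WC} established recovery guarantees for nonconvex penalties that have explicit proximal mappings. In this paper, we give a simpler proof of their main result, the exact recovery theorem \cite[Thm.~III.9]{WC} together with its two corollaries.

\subsection{Compressed sensing}

Let $A\in\R^{m\times n}$ with $m<n$, and let $b\in\R^m$. We call $w$ \emph{feasible} if $Aw=b$, and write $\norm{w}_0$ for the number of nonzero entries of $w$. The goal is to find a feasible $x$ for which $k=\norm{x}_0$ is least. As a substitute for this combinatorial problem, one chooses a penalty $G(w)=\sum_i g(w_i)$ and solves
\begin{equation}\label{eq:geq}
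  \min_w G(w)\ \text{ subject to }\ Aw=b.
\end{equation}
\emph{Exact recovery} means that $x$ is the only global minimizer of \eqref{eq:geq}.

\subsection{$\ell^p$ and other concave relaxations}

One approach to exact recovery is through nullspace properties \cite{GN}. Another uses the theorem that a concave function on a polytope attains its minimum at a vertex; see Rinaldi, Schoen, and Sciandrone \cite{RSS} and Fung and Mangasarian \cite{FM}. For $g(t)=\abs{t}^p$ with $0<p<1$, strict concavity shows that \emph{every} minimizer has at most $m$ nonzero entries \cite{RK}, \cite[Sec.~2]{YCX}. Peng, Yue, and Li \cite{PYL} bound the nonzero entries of an $\ell^p$ minimizer from below, and then count them by comparing penalty values. Our counting step is the same as theirs.

These arguments do not apply as they stand to a penalty that is eventually constant, such as that of firm thresholding. Strict concavity then fails, and the vertex theorem locates only one minimizer.

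\subsection{Generalized shrinkage}

A penalty can be designed by first choosing a shrinkage mapping, and then finding a function that has it as proximal mapping \cite{Antoniadis,C09,C14}. The recovery proof for such penalties in \cite{WC} has three stages. A perturbation argument, with a separate case for the flat part of $g$, shows that minimizers have at most $m$ nonzero entries. Next, a restricted nullspace property is verified and combined with the triangle inequality for $G$ and an argument from \cite{GN}. Finally, parameters are found, which for $p$-shrinkage takes two asymptotic analyses of a Legendre--Fenchel transform.

We use the same kernel vector as \cite[Lemma~III.3]{WC}, but move along it until an entry vanishes, as in the proof of Carath\'eodory's theorem, and equally far in the opposite direction, where that entry doubles. The inequality $g(2t)<2g(t)$ then handles the flat and curved parts of $g$ at once. Counting replaces the whole second stage, and one estimate of $g'$ replaces the asymptotics.

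Section~\ref{sec:pen} describes the penalties, and Section~\ref{sec:erp} proves the recovery theorem and its corollaries. These two sections use only calculus and linear algebra. Section~\ref{sec:conv}, which is not needed for exact recovery, proves the convergence of iterative $p$-shrinkage. All references to \cite{WC} are to its arXiv version.

\section{Generalized shrinkage penalties}\label{sec:pen}

The recovery theorem concerns a general class of penalties. Here we collect what is needed to apply it to the two families of interest.

\subsection{$p$-shrinkage and firm thresholding}

\begin{definition}
Let $\lambda>0$, $p<1$, and $\mu>\lambda$, and write $a_+=\max\{a,0\}$. The \emph{$p$-shrinkage} \cite{C09} and \emph{firm thresholding} \cite{GB} functions vanish on $[0,\lambda]$, and for $z\ge\lambda$ are given by
\[
  s_p(z)=z-\lambda^{2-p}z^{p-1},\qquad
  s_{\mathrm{firm}}(z)=\min\Bigl\{\frac{\mu(z-\lambda)}{\mu-\lambda},\,z\Bigr\}.
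\]
Either function $s$ acts on vectors by $S(z)_i=s(\abs{z_i})\sign(z_i)$.
\end{definition}

\subsection{The induced penalty functions}

Each $s$ is a continuous, increasing bijection from $[\lambda,\infty)$ to $[0,\infty)$. Let $\sigma$ be its inverse. The induced penalty is given by
\begin{equation}\label{eq:g}
  g(t)=\frac1\lambda\int_0^{\abs{t}}\bigl(\sigma(\tau)-\tau\bigr)\,d\tau .
\end{equation}
This is the function written as $(f^*(t)-t^2/2)/\lambda$ in \cite{C14,WC}, where $f(z)=\int_0^{\abs{z}}s$, because $f^*(t)=\int_0^{\abs{t}}\sigma$ by the equality case of Young's inequality.

For firm thresholding, $\sigma(\tau)-\tau=\lambda(1-\tau/\mu)_+$, so
\begin{equation}\label{eq:gfirm}
  \gf(t)=\frac\mu2\Bigl(1-(1-\abs{t}/\mu)_+^2\Bigr).
\end{equation}
For $p$-shrinkage and $t>0$, the equation $s_p(\sigma(t))=t$ gives
\begin{equation}\label{eq:gp}
  g_p'(t)=(\sigma(t)-t)/\lambda=(\sigma(t)/\lambda)^{p-1}\in(0,1].
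\end{equation}
In particular $t\le\sigma(t)\le t+\lambda$, and therefore
\begin{equation}\label{eq:sandwich}
  \lambda^{1-p}(t+\lambda)^{p-1}\le g_p'(t)\le\lambda^{1-p}t^{p-1}.
\end{equation}

\section{Exact recovery}\label{sec:erp}

Throughout this section, $A$ has the \emph{Unique Representation Property} (URP) \cite{GR}: every set of $m$ columns is linearly independent. We assume that $G(w)=\sum_i g(w_i)$, where
\begin{enumerate}[I)]
\item $g$ is even and $g(0)=0$; and
\item $g$ is nondecreasing and concave on $[0,\infty)$, and $g(2t)<2g(t)$ for all $t>0$.
\end{enumerate}
These conditions force $g(t)>0$ for $t\ne0$. Recovery is thus trivial for $b=0$, and we take $b\ne0$.

\begin{remark}
In \cite{WC}, $g$ satisfies (I), is continuous, is strictly increasing and strictly concave from $0$ up to some $\gamma\in(0,\infty]$, and is constant beyond $\gamma$. Every such $g$ satisfies (II), since a concave function with $g(0)+g(2t)=2g(t)$ is affine on $[0,2t]$. This includes $\gf$ by \eqref{eq:gfirm}, and $g_p$ because \eqref{eq:gp} is positive and strictly decreasing in $t$.
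\end{remark}

By the URP, each set of $m$ indices contains the support of exactly one feasible vector. The feasible vectors with at most $m$ nonzero entries therefore form a finite, nonempty set. Fix $0<\alpha\le\beta$ such that all their nonzero entries have magnitude in $[\alpha,\beta]$. These bounds do not depend on $G$.

\begin{lemma}\label{lem:m}
Assume $A$ satisfies the URP and $G$ satisfies (I,II). Then every global minimizer of \eqref{eq:geq} has at most $m$ nonzero entries, and a global minimizer exists.
\end{lemma}
\begin{IEEEproof}
Let $w$ be feasible with $\norm{w}_0>m$. Since $A$ has $m$ rows, there is a nonzero $h\in\ker(A)$ with $\supp(h)\subset\supp(w)$. Dividing $h$ by the ratio $h_j/w_j$ of largest magnitude, we arrange that $\abs{h_i}\le\abs{w_i}$ for all $i$, and $h_j=w_j\ne0$. The two numbers $\abs{w_i\pm h_i}$ then have average $\abs{w_i}$, so $g(w_i+h_i)+g(w_i-h_i)\le2g(w_i)$ by concavity. For $i=j$ the left side is $g(2w_j)$, and the inequality is strict. Summing over $i$,
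\begin{equation}\label{eq:mid}
  G(w+h)+G(w-h)<2G(w).
\end{equation}
Both $w\pm h$ are feasible, so $w$ is not a minimizer.

For existence, let $M_r$ be the infimum of $G$ over feasible vectors with at most $r$ nonzero entries, and let $r>m$. Each such vector $w$ satisfies $M_r+M_{r-1}\le2G(w)$. This is trivial if $\norm{w}_0<r$, and otherwise follows from \eqref{eq:mid}, as $(w-h)_j=0$. Taking the infimum over $w$ gives $M_{r-1}\le M_r$. Hence $M_n=M_m$, which is a minimum over a finite set.
\end{IEEEproof}

\begin{theorem}[$G$ exact recovery]\label{thm:main}
Assume $A$ satisfies the URP and $G$ satisfies (I,II). Let $x$ be a sparsest feasible vector, and $k=\norm{x}_0$. If
\begin{equation}\label{eq:cond}
  k\,g(\beta)<(m+1-k)\,g(\alpha),
\end{equation}
then $x$ is the unique global minimizer of \eqref{eq:geq}.
\end{theorem}
\begin{IEEEproof}
Let $x^*$ be any global minimizer. By Lemma~\ref{lem:m}, $\norm{x}_0\le\norm{x^*}_0\le m$, so
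\[
  \norm{x^*}_0\,g(\alpha)\le G(x^*)\le G(x)\le k\,g(\beta)<(m+1-k)\,g(\alpha).
\]
Thus $\norm{x^*}_0\le m-k$. Then $x^*-x\in\ker(A)$ has at most $m$ nonzero entries, and is zero by the URP.
\end{IEEEproof}

\begin{remark}
The hypotheses of \cite[Thm.~III.9]{WC} are $2k\le m$ and $kg(2\beta)<(m+1-k)g(\alpha)$. They imply \eqref{eq:cond}, so that theorem is contained in Theorem~\ref{thm:main}. Its statement takes the minimizer as given, and in that form it needs only the first paragraph of the proof of Lemma~\ref{lem:m}.
\end{remark}

In the corollaries, $A$, $x$, and $k$ are as in Theorem~\ref{thm:main}, and $\rho=(m+1-k)/k$. Thus $2k\le m$ means $\rho>1$, and \eqref{eq:cond} reads $g(\beta)<\rho\,g(\alpha)$.

\begin{corollary}[$\Gf$ exact recovery]\label{cor:firm}
If $2k\le m$ and $\mu<\alpha\rho\bigl(1+\sqrt{1-1/\rho}\bigr)$, then $x$ is the unique global minimizer of \eqref{eq:geq} with $G=\Gf$.
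\end{corollary}
\begin{IEEEproof}
The bound on $\mu$ is equivalent to $1-\alpha/\mu<\sqrt{1-1/\rho}$. By \eqref{eq:gfirm}, it follows that $\rho\,\gf(\alpha)>\mu/2\ge\gf(\beta)$.
\end{IEEEproof}

\begin{corollary}[$G_p$ exact recovery]\label{cor:p}
Let $2k\le m$ and $0<\lambda_0<\alpha(\alpha/\beta)^{1/(\rho-1)}$. There is $p_0\in(0,1)$ such that, for all $p\le p_0$ and $0<\lambda\le\lambda_0$, $x$ is the unique global minimizer of \eqref{eq:geq} with $G=G_p$.
\end{corollary}
\begin{IEEEproof}
Let $p_0\in(0,1)$, $p\le p_0$, and $\lambda\le\lambda_0$. Integrating the upper bound of \eqref{eq:sandwich} over $[\alpha,\beta]$ and the lower bound over $[\lambda_0-\lambda,\alpha-\lambda]\subset[0,\alpha]$, we get
\[
  \frac{g_p(\beta)-g_p(\alpha)}{g_p(\alpha)}
  \le\frac{\int_\alpha^\beta(t/\alpha)^p\,dt/t}{\int_{\lambda_0}^\alpha(t/\alpha)^p\,dt/t}
  \le\frac{(\beta/\alpha)^{p_0}}{(\lambda_0/\alpha)^{p_0}}\cdot\frac{\log(\beta/\alpha)}{\log(\alpha/\lambda_0)}.
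\]
The quotient of logarithms is less than $\rho-1$ by the choice of $\lambda_0$. For small $p_0$, so is the whole right side, and \eqref{eq:cond} holds.
\end{IEEEproof}

Corollary~\ref{cor:firm} is \cite[Cor.~III.10]{WC} without the restriction $\mu<2\beta$. Corollary~\ref{cor:p} contains both parts of \cite[Cor.~III.11]{WC}. It also covers $p=0$, and gives one explicit range of $\lambda$ that serves for all $p\le0$.

\section{Convergence of iterative $p$-shrinkage}\label{sec:conv}

We now drop the URP, and assume only that $\norm{A}<1$, $\lambda>0$, and $p<1$. Let
\[
  F(x)=\lambda G_p(x)+\tfrac12\norm{Ax-b}_2^2,\qquad v(x)=A^T(b-Ax),\qquad u(x)=x+v(x).
\]
\emph{Iterative $p$-shrinkage} is the algorithm
\begin{equation}\label{eq:alg}
  x^{r+1}=S_p(u(x^r)).
\end{equation}
A point $x$ is \emph{stationary} for $F$ if $v(x)\in\lambda\,\partial G_p(x)$, where $\partial g_p(0)=[-1,1]$ and $\partial g_p(t)=\{g_p'(t)\}$ for $t\neq0$. By \eqref{eq:g}, the function $\lambda g_p(t)+\frac12(t-z)^2$ has the strictly increasing derivative $\sign(t)\sigma(\abs{t})-z$ at $t\ne0$. Its only stationary point is therefore its minimizer $s_p(\abs{z})\sign(z)$. Consequently $S_p(z)$ minimizes $\lambda G_p(w)+\frac12\norm{w-z}_2^2$, and the fixed points of \eqref{eq:alg} are the stationary points of $F$.

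The difficulty is to show that the iterates have only one limit point. The usual tool is the Kurdyka--\L ojasiewicz inequality \cite{ABS}. The plan in \cite{WC} is instead to exclude a continuum of stationary points, but the proof of \cite[Thm.~V.6]{WC} treats two terms as $o(\norm{v^n}_2^2)$ after showing only that they are $o(\norm{v^n}_2)$, in the notation used there. We carry out that plan with the maximum modulus principle. We need two textbook facts on holomorphic maps: semicontinuity of fiber dimension \cite[Ch.~3]{Fischer}, and the existence of a parametrized curve through any nonisolated point of an analytic set \cite{Chirka}.

\begin{proposition}[\cite{Fischer,Chirka}]\label{prop:scv}
Let $U\subset\C^n$ be open and $\Psi:U\to\C^n$ holomorphic. The points $y$ that are not isolated in their level set $\Psi^{-1}(\Psi(y))$ form a closed subset of $U$. For each such $y$, there is a nonconstant holomorphic map $\varphi$ from the unit disc into that level set, with $\varphi(0)=y$.
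\end{proposition}

\begin{lemma}\label{lem:finite}
Every bounded set contains only finitely many stationary points of $F$.
\end{lemma}
\begin{IEEEproof}
Otherwise, some sequence of distinct stationary points, all with the same support and signs, converges to a point $\bar x$. Deleting and negating columns of $A$ preserves $\norm{A}<1$, so we may assume that all entries of these points are positive. Put $q=1-p>0$. The fixed point equation gives $u_j\ge\lambda$ and $v_ju_j^q=\lambda^{1+q}$ for all $j$ at these points, and by continuity at $\bar x$.

Extend $u$ and $v$ to affine maps of $\C^n$, and consider the closed set
\[
  K=\bigl\{z\in\C^n:\ \abs{v_j(z)}\,\abs{u_j(z)}^q=\lambda^{1+q}\text{ for all }j\bigr\}.
\]
No $u_j$ or $v_j$ vanishes on $K$. On a small ball about any point of $K$, we can thus choose branches of the powers and define a holomorphic map $\Psi=(v_ju_j^q)_j$. Changing branches multiplies each $\Psi_j$ by a nonzero constant, and leaves the level sets unchanged. Since $q$ is real, a level set that meets $K$ lies in $K$. Let $E$ consist of the points of $K$ that are not isolated in their level set. Then $\bar x\in E$, and $E$ is closed by Proposition~\ref{prop:scv}.

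We claim that $v$ is bounded on $K$. For $z\in K$ and each $j$, either $\abs{u_j(z)}\le\lambda$ or $\abs{v_j(z)}\le\lambda$. So for some diagonal matrix $D$ of zeros and ones, all entries of
\[
  Dz+v(z)=(D-A^TA)z+A^Tb
\]
have modulus at most $\lambda$. If $Dh=A^TAh$, then
\[
  \norm{Ah}_2^2=\langle Dh,h\rangle=\norm{Dh}_2^2=\norm{A^TAh}_2^2\le\norm{A}^2\norm{Ah}_2^2,
\]
so $Ah=0$. Hence $A=C_D(D-A^TA)$ for some matrix $C_D$. There are finitely many $D$, so $Az$ is bounded on $K$, proving the claim.

Now let $P=\prod_jv_j$ and $H=(P,Pv_1,\dots,Pv_n)$. As $z\to\infty$ in $K$, the claim gives $\max_j\abs{u_j(z)}\to\infty$, hence $\min_j\abs{v_j(z)}\to0$ and $H(z)\to0$. So the positive function $\norm{H}_2$ attains its maximum over $E$ at some $y$. Take $\varphi$ through $y$ as in Proposition~\ref{prop:scv}. Its image has no isolated points, and so lies in $E$. Thus $\norm{H\circ\varphi}_2$ is largest at $0$. The maximum modulus principle shows that $\langle H\circ\varphi,H(y)\rangle$ is constant, and equality in the Cauchy--Schwarz inequality gives $H\circ\varphi\equiv H(y)$. Since $P(y)\ne0$, $v\circ\varphi$ is constant. By the definition of $K$, each $u_j\circ\varphi$ then has constant modulus, and so is constant. Therefore $\varphi=(u-v)\circ\varphi$ is constant, a contradiction.
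\end{IEEEproof}

The remaining steps are the standard descent argument \cite{DDD} and the bound on the iterates from \cite{WC}, which we include for completeness.

\begin{theorem}
Let $x^0$ be arbitrary if $0\le p<1$. If $p<0$, let $x^0=0$ and assume $\lambda^2>p\norm{b}_2^2/(p-2)$. Then the sequence \eqref{eq:alg} converges to a stationary point of $F$.
\end{theorem}
\begin{IEEEproof}
The point $x^{r+1}$ minimizes $\lambda G_p(w)+\frac12\norm{w-u(x^r)}_2^2$, which differs by a constant from $F(w)+\frac12\norm{w-x^r}_2^2-\frac12\norm{A(w-x^r)}_2^2$. Comparing with $w=x^r$,
\[
  F(x^{r+1})+\tfrac12(1-\norm{A}^2)\norm{x^{r+1}-x^r}_2^2\le F(x^r).
\]
As $F\ge0$, we get $x^{r+1}-x^r\to0$, and $\lambda g_p(x^r_j)\le F(x^0)$ for all $r$ and $j$. Integrating \eqref{eq:gp} with the substitution $t=\lambda(\tau-\tau^{p-1})$,
\[
  \sup g_p=\lambda\int_1^\infty\bigl(\tau^{p-1}+(1-p)\tau^{2p-3}\bigr)\,d\tau.
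\]
This is infinite for $p\ge0$, and equals $\lambda(1/2-1/p)$ for $p<0$. In both cases the hypotheses give $F(x^0)<\lambda\sup g_p$, so the iterates are bounded.

By continuity of $S_p$, every limit point is a fixed point of \eqref{eq:alg}. By Lemma~\ref{lem:finite}, there are finitely many limit points. Surround them by balls with disjoint closures. The iterates eventually lie in the union of these balls, and since the steps tend to zero, they eventually stay in one ball. So there is just one limit point.
\end{IEEEproof}

\section{Conclusion}

The exact recovery theorem of Woodworth and Chartrand follows from the midpoint inequality \eqref{eq:mid} and a count of nonzero entries. The argument replaces $2\beta$ by $\beta$, enlarges the class of penalties, and proves the existence of a minimizer. We have also shown that the stationary points of the $p$-shrinkage objective are isolated, which gives the convergence of iterative $p$-shrinkage.

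We have not treated noisy measurements. The stability bound of \cite[Thm.~IV.5]{WC} is a separate result, and as stated it needs a further hypothesis. Indeed, take $A=(2,3,6)/7$, $b=6/7$, $x=(3,0,0)^T$, $k=1$, noise level zero, and $g(t)=\abs{t}/(1+\abs{t})$. Its hypotheses hold, the main one being $g(6)<2g(1)$, and it predicts zero error. However, the minimizer is $(0,0,1)^T$ by Lemma~\ref{lem:m}. A stability theorem with a proof as short as that of Theorem~\ref{thm:main} would be a natural next step.

\end{document}
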